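\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Soliton Manifold Approximations for Dark and Bright Waves:\\ Error Bounds and Provable Recovery from a Single Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work, we consider chains of dark or bright solitons of the nonlinear Schr\"odinger equation, with or without a parabolic trap. Recent computations indicate that the Sparse Identification of Nonlinear Dynamics (SINDy) can learn particle equations for such chains from PDE data. They also report difficulties with single trajectories, with longer trapped chains, and with the amplitudes and phases of bright solitons. We give a recovery theorem that covers these three situations for any number of solitons. We first prove that slow, well-separated solitons, with speeds of order $\eps$, follow a trapped Toda chain in the dark case and a trapped complex Toda chain in the bright case. The error is $O(\eps)$, up to logarithms, on the interaction time $1/\eps$, and it stays small up to times of order $\eps^{-1}\log(1/\eps)$. We then prove that an integral form of SINDy, applied to one generic PDE trajectory, selects exactly the correct terms from any finite library of monomials in the positions and interaction exponentials that contains them. The coefficients are recovered with the same accuracy.
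\end{abstract}

\textbf{Keywords.} Solitons, Nonlinear Schr\"odinger model, Toda chain, SINDy, Error estimates.

\tableofcontents

\section{Introduction}\label{sec:intro}

Well-separated solitary waves behave much like particles, and their description by ordinary differential equations (ODEs) on a ``soliton manifold'' is a basic tool in nonlinear optics and in the study of atomic condensates. For dark solitons of the nonlinear Schr\"odinger (NLS) equation, variational and asymptotic arguments predict an exponential repulsion \cite{KK} and, in a trap of frequency $\Omega$, an oscillation of frequency $\Omega/\sqrt2$ \cite{BA}. Together these give a trapped Toda chain \cite{CPK}. For bright solitons, perturbation theory gives equations for four parameters per soliton \cite{KS}, whose leading part is a complex Toda chain \cite{GKUE,GBS}.

Yang, Chen, Zhu and Kevrekidis \cite{YCZK} proposed to learn such equations from simulations of the partial differential equation (PDE) by means of SINDy \cite{BPK}; see also the review \cite{AKKZ}. They treated up to four dark and two bright solitons numerically, and often found good agreement with theory. They also recorded several shortcomings. A single trajectory of two dark solitons was not enough. For four trapped dark solitons, two trap terms were missed and the forces were not reciprocal, which was remedied by prescribing the form of the model. Finally, the four-parameter bright system was not recovered.

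A guarantee for this procedure needs two ingredients. The first is a proof that the PDE data obey the ODEs, since the derivations above are formal. For dark solitons, rigorous results include the stationary trapped states \cite{Pel} and the stability of untrapped chains with distinct nonzero speeds \cite{BGS}. The closest dynamical result is the recent one of Holmer and Malik \cite{HM}. It concerns one gray soliton, kept away from the black limit, in a field coupled to the momentum density. It does not apply to a trap, where each soliton becomes black whenever it turns around. For bright solitons, rigorous results cover one soliton in a slowly varying potential \cite{HZ}, and an untrapped pair of identical solitons with equal or opposite phases \cite{HL}.

The second ingredient is a lower bound on the conditioning of the regression. Weak-form SINDy is known to be consistent, under suitable hypotheses, for noisy samples of an exact solution of the model sought \cite{MB}. It has also been used to learn reduced Hamiltonians from single trajectories \cite{MBB}. Boull\'e et al.\ \cite{BHOT} prove that identification of an analytic system from one experiment succeeds either almost always or never. Here we must decide which alternative holds, and do so quantitatively, because the data satisfy the ODEs only approximately.

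The present work supplies both ingredients for any number $N$ of solitons. Theorem~\ref{thm:dyn} bounds the distance between the PDE data and the ODE solutions. To our knowledge, it is the first derivation with error bounds of the trapped dark-soliton dynamics, even for $N=1$, and of the trapped complex Toda chain with arbitrary phases. Theorem~\ref{thm:id} shows that one generic PDE trajectory determines the terms and coefficients of these equations, with no reciprocity imposed. Both results are asymptotic in the slowness of the solitons, and we report no computations.

Our presentation is organized as follows. Section~\ref{sec:model} introduces the model, the reduced equations and the initial data. Section~\ref{sec:method} describes the regression. In Section~\ref{sec:results} we state the two theorems and prove them, treating dark solitons, bright solitons and the identification problem in turn. Section~\ref{sec:concl} summarizes the findings and lists some open problems.

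\section{Model description}\label{sec:model}

We work on the real line with the Gross--Pitaevskii equation
\begin{equation}\label{eq:gp}
iu_t=-\tfrac12u_{xx}+g|u|^2u+Vu,\qquad V=\tfrac12\Omega^2x^2,\qquad g=\pm1,\quad \Omega\ge0 .
\end{equation}
For the data below it has a unique global solution. This solution is continuous in time with values in $H^1_{\rm loc}$, and it conserves the energy and, when finite, the mass \cite{Caz,Zh}.

\subsection{Dark soliton}

Let $g=1$. For small $\Omega>0$, let $\eta$ be the positive decaying solution of $-\frac12\eta''+V\eta+\eta^3=\eta$. For $\Omega=0$, let $\eta=1$. In the variable $\Omega x/\sqrt2$, the function $\eta$ differs from $\sqrt{1-V}$ by $O(\Omega^2)$ in $C^1$ on compact subsets of $(-1,1)$; see \cite{IM,GP} and \cite[Eq.~(6)]{CPK}. The density $n=\eta^2$ is at most $1$ by the maximum principle, and it therefore satisfies
\begin{equation}\label{eq:n}
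n=1-V+O(\Omega^2)\ge\tfrac13,\qquad n'=-\Omega^2x+O(\Omega^3)\qquad\text{for }\Omega|x|\le1 .
\end{equation}
The standard substitution $u=e^{-it}\eta w$ \cite{LM,CPK} gives
\begin{equation}\label{eq:w}
inw_t=-\tfrac12(nw_x)_x+n^2(|w|^2-1)w,\qquad
E(w)=\tfrac12\int \big[n|w_x|^2+n^2(1-|w|^2)^2\big]dx ,
\end{equation}
where $E$ is conserved. The expected equations for the positions $\xi_1<\dots<\xi_N$ are
\begin{equation}\label{eq:dark}
\ddot\xi_j=8e^{2(\xi_{j-1}-\xi_j)}-8e^{2(\xi_j-\xi_{j+1})}-\tfrac12\Omega^2\xi_j .
\end{equation}
Terms involving a nonexistent neighbor are always omitted.

\subsection{Bright soliton}

Let $g=-1$ and $u=e^{it/2}\psi$. A soliton with amplitude $a_j$, position $\xi_j$, velocity $v_j$ and phase $\phi_j$ has the profile
\begin{equation}\label{eq:R}
R_j=a_j\sech\big(a_j(x-\xi_j)\big)e^{iv_j(x-\xi_j)+i\phi_j}.
\end{equation}
With $\zeta_j=\xi_j+i\phi_j$, the expected equations for all four parameters are
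\begin{equation}\label{eq:bright}
\ddot\zeta_j=4e^{\zeta_j-\zeta_{j+1}}-4e^{\zeta_{j-1}-\zeta_j}-\Omega^2\xi_j,\qquad \dot\zeta_j=v_j+i(a_j-1).
\end{equation}
This is the leading part of the four-parameter system in \cite[Eq.~(2.6)]{YCZK}, with the trap added.

\subsection{Multi-soliton construction}\label{sec:data}

Both reduced systems have the form $\ddot Q=F(Q)=-M\nabla W(Q)$. They conserve $H(Q,P)=\frac12P\cdot MP+W(Q)$ with $P=\dot Q$. Writing $\kappa$ for the decay rate of the interaction, we have
\begin{align*}
\text{dark:}\quad&Q=\xi,&&\kappa=2,&&M=\mathrm{Id},&&W=\tfrac14\Omega^2|\xi|^2+4\sum e^{2(\xi_j-\xi_{j+1})},\\
\text{bright:}\quad&Q=(\xi,\phi),&&\kappa=1,&&M=\mathrm{diag}(\mathrm{Id},-\mathrm{Id}),&&W=\tfrac12\Omega^2|\xi|^2-4\re\sum e^{\zeta_j-\zeta_{j+1}}.
\end{align*}
Let $\eps>0$ be small, put $\ell=\log(1/\eps)$, and fix $K\ge1$. We call a solution $Q^*$ of the reduced system \emph{admissible} on $[0,T]$ if on that interval
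\begin{equation}\label{eq:adm}
\Omega\le\eps,\qquad|\dot Q^*|\le K\eps,\qquad|\xi_j^*|\le K\ell,\qquad e^{\kappa(\xi_j^*-\xi_{j+1}^*)}\le K\eps^2 .
\end{equation}
We associate with it the usual product and sum data,
\begin{equation}\label{eq:init}
u_{\rm ds}(x,0)=\eta(x)\prod_{j=1}^N\Big[B_j\tanh\big(B_j(x-\xi_j^*(0))\big)+i\dot\xi_j^*(0)\Big],\qquad u_{\rm bs}(x,0)=\sum_{j=1}^NR_j .
\end{equation}
Here $B_j=(1-\dot\xi_j^*(0)^2)^{1/2}$, and $R_j$ has the parameters $(a_j,\xi_j,v_j,\phi_j)=(1+\dot\phi_j^*,\xi_j^*,\dot\xi_j^*,\phi_j^*)$ at $t=0$.

The following family contains the regime in which the trap and the interaction are of equal strength. Let $\xi_j^0=\frac2\kappa(j-\frac{N+1}2)$, and let $Q^0=\xi^0$ or $Q^0=(\xi^0,0)$. For fixed $\gamma\ge0$ and fixed vectors $Y_0,Y_1$, set
\begin{equation}\label{eq:family}
\Omega^2=\gamma\eps^2/\ell,\qquad Q^*(0)=\ell Q^0+Y_0,\qquad\dot Q^*(0)=\eps Y_1 .
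\end{equation}
In the slow time $\tau=\eps t$, the function $Y=Q^*-\ell Q^0$ solves an ODE that depends smoothly on $1/\ell$, including at $1/\ell=0$. Let $\tau_{\max}>0$ be its lifespan at $1/\ell=0$. By continuous dependence, for each $\tau_0<\tau_{\max}$ and all small $\eps$, the solution $Q^*$ is admissible on $[0,\tau_0/\eps]$ with $K$ independent of $\eps$.

More is true in the dark case. Let $\delta_k$ be the difference between components $k+1$ and $k$ of $Y$. Up to a constant, $H/\eps^2$ equals
\[
\tfrac12\Big|\frac{dY}{d\tau}\Big|^2+\sum_{k=1}^{N-1}\Big(4e^{-2\delta_k}+\tfrac14\gamma k(N-k)\delta_k\Big)+\frac{\gamma}{4\ell}|Y|^2 .
\]
Every term is bounded below, so $dY/d\tau$ and $e^{-2\delta_k}$ are bounded uniformly in $\tau$ and $\ell$. Hence $\tau_{\max}=\infty$, and $Q^*$ is admissible on all of $[0,\ell/\eps]$.

\section{Data-driven methods}\label{sec:method}

\subsection{The library}

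Define the bond variables $b_j=\eps^{-2}e^{2(\xi_j-\xi_{j+1})}$ in the dark case and $b_j=\eps^{-2}e^{\zeta_j-\zeta_{j+1}}$ in the bright case. Let $\mu=\Omega^2/\eps^2$. With primes denoting $d/d\tau$, the two reduced systems become
\begin{equation}\label{eq:slow}
\xi_j''=8(b_{j-1}-b_j)-\tfrac12\mu\xi_j,\qquad\qquad\zeta_j''=4(b_j-b_{j-1})-\mu\xi_j .
\end{equation}
A \emph{library} is any finite list $\Theta_1,\dots,\Theta_m$ of distinct monomials in the $\xi_j$ and $b_j$ that includes the terms of \eqref{eq:slow}. In the bright case we use monomials in $\xi_j$, $\re b_j$ and $\im b_j$. A library may thus offer constants, anharmonic traps, interactions between distant solitons, many-body forces, and screened forces such as $\xi_j^2b_j$. As in \cite{YCZK}, the decay rate $\kappa$ is built into the library.

We leave out velocities for a reason. For $\Omega=0$, the system \eqref{eq:dark} conserves both $H$ and $\Pi=\sum\dot\xi_j$, so $\Pi(0)H-H(0)\Pi=0$ along every trajectory. For $N\ge2$ we have $H(0)>0$, and this is a nontrivial linear relation among $\dot\xi_j$, $\dot\xi_j^2$ and $b_j$. The two-soliton library of \cite[Section~4.2.1]{YCZK} contains all these terms. It is therefore rank deficient on every single ODE trajectory, which is consistent with the failure reported there.

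\subsection{SINDy in integral form}\label{sec:sindy}

We use the integral formulation of Schaeffer and McCalla \cite{SM}, integrated twice. Given data $Q^{\rm d}(\tau)$ on $[0,\tau_0]$, we solve, separately for each component $i$,
\begin{equation}\label{eq:ls}
\min_{c\in\R^{m+2}}\Big\|Q^{\rm d}_i-c_{-1}-c_0\tau-\sum_{k=1}^mc_k\int_0^\tau(\tau-s)\,\Theta_k(Q^{\rm d}(s))\,ds\Big\|_{L^2(0,\tau_0)} .
\end{equation}
We then apply sequentially thresholded least squares (STLSQ) \cite{BPK}. Library terms with $|c_k|$ below a threshold are discarded, and the fit is repeated until nothing changes. No derivative of the data is taken, and the number of terms is not prescribed.

\section{Analytical results}\label{sec:results}

We state the theorems in Subsection~\ref{sec:main}. The first is proved in Subsections~\ref{sec:darkproof} and~\ref{sec:brightproof}, and the second in Subsection~\ref{sec:idproof}.

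\subsection{Data generation and main results}\label{sec:main}

The diagnostics are the extrema of the intensity. Let $\hat\xi_j(t)$ be any minimizer (dark case) or maximizer (bright case) of $|u(\cdot,t)|$ on $|x-\xi_j^*(t)|\le2$. This window serves only to label the solitons. In the bright case, also let $\hat a_j=|u(\hat\xi_j,t)|$ and $\hat\phi_j=\arg u(\hat\xi_j,t)-t/2$, unwrapped in time starting from the branch nearest to $\phi_j^*(0)$. Write $\hat Q=\hat\xi$ or $\hat Q=(\hat\xi,\hat\phi)$.

\begin{theorem}[Validity of the reduced equations]\label{thm:dyn}
For each $N$ and $K$ there are $C,c,\eps_0>0$, with $Cc\le\frac14$, such that the following holds for $\eps<\eps_0$. Let $Q^*$ be a solution of \eqref{eq:dark} or \eqref{eq:bright} that is admissible on $[0,T]$, where $T\le c\ell/\eps$. Then the solution of \eqref{eq:gp} with data \eqref{eq:init} satisfies
\begin{equation}\label{eq:main}
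|\hat Q(t)-Q^*(t)|\le C\eps\,\ell^Ce^{C\eps t},\qquad0\le t\le T .
\end{equation}
In the bright case, moreover, $|\hat a_j-1-\dot\phi_j^*|\le C\eps^{3/2}\ell^Ce^{C\eps t}$.
\end{theorem}

For dark solitons in the family \eqref{eq:family} with $\gamma>0$, we may take $T=c\sqrt{\gamma\ell}/\Omega$. The number of trap periods covered thus tends to infinity as $\eps\to0$.

\begin{theorem}[Recovery from one trajectory]\label{thm:id}
Fix $g=\pm1$, $N\ge1$, $\gamma\ge0$, $0<\nu\le1$ and a library. For almost every $(Y_0,Y_1)$ and every $\tau_0\in(0,\tau_{\max})$, there are $C,\eps_0>0$ such that the following holds for $\eps<\eps_0$. Let $u$ solve \eqref{eq:gp} with the data \eqref{eq:init}, \eqref{eq:family}. Let $Q^{\rm d}$ be any measurable function with $|Q^{\rm d}(\tau)-\hat Q(\tau/\eps)|\le\eps^\nu$ on $[0,\tau_0]$. Then STLSQ for \eqref{eq:ls}, with threshold $\eps^{\nu/2}$, retains exactly the nonzero terms of \eqref{eq:slow}. Each coefficient is recovered with error at most $C\eps^\nu\ell^C$.
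\end{theorem}

Noise-free data correspond to $\nu=1$. The learned interaction constants are then $8$ or $4$, and the learned squared frequency is $\Omega^2/2$ or $\Omega^2$, all with relative error $O(\eps\ell^C)$. In particular, every soliton receives its trap term, and Newton's third law holds to this accuracy without being imposed.

In the proofs, $O(\cdot)$ hides constants independent of $\eps$, $\Omega$ and $t$, while $\Ot(\cdot)$ may also hide a fixed power of $\ell$. The distinction matters because no logarithm may enter the exponent in \eqref{eq:main}. Within distance $2$ of an admissible solution we have $F=\Ot(\eps^2)$ and $\nabla F=O(\eps^2)$.

Both cases of Theorem~\ref{thm:dyn} will follow from the next lemma, in which $D$ measures the radiation. Controlling radiation by an energy defect is familiar from vortex dynamics \cite{JS}, and corrected modulation parameters are used for kinks in \cite{JKL}.

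\begin{lemma}\label{lem:gron}
Let $Q^*$ be admissible on $[0,t_1]$, where $t_1\le\ell/\eps$. Let $Q,\tilde Q,P$ be $C^1$ and let $D\ge0$ be continuous, with
\begin{equation}\label{eq:boot}
|Q-Q^*|\le1,\qquad|P-\dot Q^*|\le\eps,\qquad D\le\eps .
\end{equation}
Suppose that these three quantities are $\Ot(\eps^2)$ at $t=0$, and that
\begin{align}
&\tilde Q-Q=O(\eps^{-1/2}D)+\Ot(\eps^2),\qquad\dot{\tilde Q}-P=O(\eps^{1/2}D)+\Ot(\eps^2),\label{eq:A}\\
&\dot P-F(Q)=O(D^2)+\Ot(\eps^3),\label{eq:B}\\
&D^2\le C\,|H(Q,P)-H(Q(0),P(0))|+\Ot(\eps^3).\label{eq:C}
\end{align}
Then $|Q-Q^*|+\eps^{-1}|P-\dot Q^*|+\eps^{-1/2}D=\Ot(\eps)e^{C\eps t}$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
We have $F(Q)-F(\tilde Q)=O(\eps^{3/2}D)+\Ot(\eps^4)$, so \eqref{eq:B} also holds with $F(\tilde Q)$. By Young's inequality,
\[
\frac d{dt}H(\tilde Q,P)=MP\cdot\big(\dot P-F(\tilde Q)\big)+\nabla W(\tilde Q)\cdot\big(\dot{\tilde Q}-P\big)=O(\eps D^2)+\Ot(\eps^4).
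\]
Also $H(Q,P)-H(\tilde Q,P)=\Ot(\eps^{3/2})D+\Ot(\eps^4)$, which Young's inequality lets us absorb in \eqref{eq:C}. Hence $D^2\le\Ot(\eps^3)+C\eps\int_0^tD^2$, and Gr\"onwall's inequality gives $D^2=\Ot(\eps^3)e^{C\eps t}$.

Now let $h=|\tilde Q-Q^*|+\eps^{-1}|P-\dot Q^*|$. Then $h(0)=\Ot(\eps)$ and $\dot h\le C\eps h+\Ot(\eps^2)e^{C\eps t}$ almost everywhere. A second use of Gr\"onwall's inequality, together with \eqref{eq:A}, completes the proof.
\end{proof}

\subsection{Interaction of dark solitons}\label{sec:darkproof}

The main difficulty is that the energy does not control the phase of $w$ far from the solitons, so the usual symplectic projection is not available. We expand instead about a real product of black solitons, and we correct each position by the mass displaced on its two sides.

\subsubsection{The static chain}

For $\xi$ within distance $1$ of an admissible configuration, define
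\[
T_j=\tanh(x-\xi_j),\qquad S_j=1-T_j^2,\qquad U=\prod_jT_j,\qquad Z_j=-\partial_{\xi_j}U=S_j\prod_{k\ne j}T_k,\qquad s_j=(-1)^{N-j}.
\]
Since $S_j\le4e^{-2|x-\xi_j|}$, both $S_jS_k$ and $S_j(T_k-\operatorname{sgn}(j-k))$ are uniformly $O(\eps^{2|j-k|})$ for $k\ne j$. Therefore
\begin{equation}\label{eq:overlap}
Z_j=s_jS_j+O(\eps^2),\qquad UZ_j=T_jS_j+O(\eps^2),\qquad1-U^2=\sum_jS_j+O(\eps^2).
\end{equation}
Let $I=[-L,L]$ with $L=2(K+4)\ell$. Let $I_j$ consist of the points of $I$ whose nearest center is $\xi_j$. On $I_j$ we have $T_k=\operatorname{sgn}(j-k)+O(\eps)$ for $k\neq j$. Outside $I_j$, both $S_j$ and its integral are $O(\eps)$.

Fix a smooth cutoff $0\le\chi\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Write
\[
\av f=\int\chi(x/L)\,n\,f\,dx .
\]
For $|x|\ge L/2$ all the $S_j$ are $O(\eps^8)$. Derivatives of $\chi(x/L)$ and boundary terms at $\pm L$ are therefore negligible in the integrations by parts below. By \eqref{eq:n}, both $n-1$ and $n'$ are $\Ot(\eps^2)$ on $I$. Finally, let $E_I$ be the part of $E$ coming from $I$, and set
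\[
\mathcal Lf=-\frac1{2n}(nf_x)_x+n(U^2-1)f,\qquad\mathcal R=\mathcal LU .
\]
The operator $\mathcal L$ is symmetric with respect to $n\,dx$.

\begin{lemma}\label{lem:static}
On $I$, both $\mathcal R$ and $(\mathcal L+2nU^2)Z_j$ are $\Ot(\eps^2)$. Moreover,
\[
\av{\mathcal RZ_j}=-2F_j(\xi)+\Ot(\eps^3),\qquad E_I(U)=E_*-4W(\xi)+\Ot(\eps^3),
\]
where $E_*$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
Using $U^2=\prod(1-S_k)$, we compute
\[
\mathcal R=\sum_{k<l}S_kS_l(T_kT_l-1)\prod_{i\ne k,l}T_i+\mathcal R_3-\frac{n'}{2n}U_x+(n-1)(U^2-1)U .
\]
Each term of $\mathcal R_3$ contains three distinct factors $S_k$, so $\mathcal R_3=O(\eps^4)$. Differentiation in $\xi_j$ preserves these factors. Hence $\mathcal R$ and $-\partial_{\xi_j}\mathcal R=(\mathcal L+2nU^2)Z_j$ are $\Ot(\eps^2)$.

After multiplication by $Z_j$, all pairs $(k,l)$ other than $(j-1,j)$ and $(j,j+1)$ are $O(\eps^4)$. On $I_j$ we have $S_{j+1}=4e^{2(x-\xi_{j+1})}(1+O(\eps))$, and outside $I_j$ we have $S_j^2S_{j+1}=O(\eps^3)$. Substitute $y=T_j$, so that $dy=S_j\,dx$ and $e^{2(x-\xi_j)}=\frac{1+y}{1-y}$. Up to $\Ot(\eps^3)$, the pair $(j,j+1)$ contributes
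\[
4e^{2(\xi_j-\xi_{j+1})}\int_{-1}^1(1+y)^3dy=16e^{2(\xi_j-\xi_{j+1})}.
\]
Likewise, the pair $(j-1,j)$ contributes $-16e^{2(\xi_{j-1}-\xi_j)}$. Since $S_j^2T_j=-\frac14(S_j^2)_x$, the two terms involving $n$ contribute, up to $\Ot(\eps^3)$,
\[
-\int_I\big[\tfrac12n'S_j^2+(n-1)S_j^2T_j\big]dx=-\tfrac34\int_In'S_j^2\,dx+O(\eps^8)=\Omega^2\xi_j+\Ot(\eps^3).
\]
The sum of the three contributions is $-2F_j$.

Finally, $\partial_{\xi_j}E_I(U)=-2\av{\mathcal RZ_j}+O(\eps^8)$. Thus $E_I(U)+4W$ has gradient $\Ot(\eps^3)$ on the set $\{|\xi_j|\le K\ell+1,\ \xi_{j+1}-\xi_j\ge\ell-C\}$. This set is convex and has diameter $O(\ell)$.
\end{proof}

\subsubsection{Decomposition and energy}

We write $w=e^{i\theta}(U+z)$ with $z=p+iq$, and choose $\xi(t)$ and $\theta(t)$ so that
\begin{equation}\label{eq:orth}
\av{pZ_j}=0\quad(1\le j\le N),\qquad\av{qUS_1}=0 .
\end{equation}
Let $\|z\|=\|z\|_{L^\infty(I)}+\|z_x\|_{L^2(I)}$. When $\|z\|$ is small, the Jacobian of \eqref{eq:orth} in $(\xi,\theta)$ is close to $\mathrm{diag}(\frac43,\dots,\frac43,-\frac23)$. Since $w$ is $C^1$ in time with values in $H^{-1}_{\rm loc}$, the implicit function theorem provides $C^1$ parameters as long as $\|z\|$ stays small. Set
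\[
v_j=\tfrac12\av{qZ_j},\qquad Q=\xi,\qquad P=v,\qquad\sigma=|w|^2-U^2=2Up+|z|^2 .
\]

Let $z_j=p_j+iq_j$ equal $s_jz$ on $I_j$, extended continuously by constants to $\R$. We regard it as a function of $y=T_j\in(-1,1)$ and write
\[
z_j=\alpha_j+\beta_jy+r_j,\qquad\int r_j\,dy=\int y\,r_j\,dy=0 .
\]
The quadratic form
\[
\mathcal B(f)=\int\big(|f_x|^2-2S_j|f|^2\big)dx=\int\big((1-y^2)|f_y|^2-2|f|^2\big)dy
\]
is diagonal in the Legendre polynomials, with eigenvalues $k(k+1)-2$ for $k\ge0$. Consequently
\begin{equation}\label{eq:leg}
\mathcal B(z_j)=-4|\alpha_j|^2+\mathcal B(r_j),\qquad\mathcal B(r_j)\ge\tfrac23\int|\partial_xr_j|^2dx\ge4\int|r_j|^2dy .
\end{equation}
We measure the radiation by
\begin{equation}\label{eq:D}
D^2=\tfrac12\sum_j\mathcal B(r_j)+\tfrac12\int_I\sigma^2dx+\big(E(w)-E_I(w)\big).
\end{equation}
Keeping $\sigma$ as a separate variable follows the stability theory of the black soliton \cite{GS}.

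\emph{The initial time.} With $\xi=\xi^*(0)$, the data satisfy $w=U+i\sum_k\dot\xi_k^*\prod_{l\ne k}T_l+O(\eps^2)$ in $W^{1,\infty}$. Thus \eqref{eq:orth} has a solution within $O(\eps)$ of $(\xi^*(0),0)$. A rotation by $\theta=O(\eps)$ changes $\re w$ by $O(\eps^2)$, so the first $N$ conditions give $\xi(0)=\xi^*(0)+O(\eps^2)$. Hence
\[
s_jz=i\big(\dot\xi_j^*+\beta_j^0T_j\big)+O(\eps^2)\quad\text{in }W^{1,\infty}(I_j),
\]
with real constants $\beta_j^0=O(\eps)$. The energy outside $I$ is $O(\eps^8)$. It follows that $\|z\|=O(\eps)$, and that $v-\dot\xi^*$ and $D$ are $\Ot(\eps^2)$, at $t=0$.

From now on we work on the maximal interval $[0,t_1]\subset[0,T]$ on which \eqref{eq:boot} holds and $\|z\|\le\eps\ell$. The properties of the cells $I_j$ give the following localization rule.
\begin{quote}
(L) Consider an integral over $I$ containing a factor $S_j$ or $Z_j$ and $k\ge1$ factors among $p,q,p_x,q_x$, at most one of which is a derivative. Replacing $U,Z_j,z,n,\chi$ by $s_jT_j,s_jS_j,s_jz_j,1,1$, and $I$ by $\R$, changes the integral by $\Ot(\eps^{k+1})$.
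\end{quote}

\begin{lemma}\label{lem:energy}
On $[0,t_1]$, the estimate \eqref{eq:C} holds. Moreover, $\int p_j^2\,dy=O(D^2)+\Ot(\eps^4)$ and $\|z\|=O(\eps\sqrt\ell)$.
\end{lemma}

\begin{proof}
By (L) and \eqref{eq:orth}, we have $\alpha_j=iv_j+\Ot(\eps^2)$ and $\im\beta_1=\Ot(\eps^2)$. Also $\int_I\sigma S_j\,dx=\frac43\re\beta_j+\Ot(\eps^2)$, so $\re\beta_j=O(D)+\Ot(\eps^2)$. With \eqref{eq:leg}, this gives the bound on $p_j$.

By \eqref{eq:leg} and the Cauchy--Schwarz inequality, $|r_j|\le CD\sqrt\ell$ on $I$. At the common endpoint of $I_j$ and $I_{j+1}$ we have $|z_j|=|z_{j+1}|$ and $|T_{j+1}|\ge\frac12$. Hence $|\beta_{j+1}|\le2|\beta_j|+C\eps\sqrt\ell$. Since $\beta_1=O(\eps)$, all $\beta_j$ are $O(\eps\sqrt\ell)$, and so is $\|z\|$.

Inserting $1-|w|^2=1-U^2-\sigma$ in the energy gives the exact expansion
\[
E_I(w)=E_I(U)+\int_I\big[nU_xp_x-2n^2(1-U^2)Up\big]+\tfrac12\int_I\big[n|z_x|^2-2n^2(1-U^2)|z|^2+n^2\sigma^2\big].
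\]
The first integral equals $2\int_In\mathcal Rp+O(\eps^8)=\Ot(\eps^3)$. By \eqref{eq:overlap} and (L), the last term equals $\frac12\sum_j\mathcal B(z_j)+\frac12\int_I\sigma^2+\Ot(\eps^3)$. Lemma~\ref{lem:static} and \eqref{eq:leg} now give
\[
E(w)=E_*-4H(\xi,v)+D^2+\Ot(\eps^3).
\]
Conservation of $E$ yields \eqref{eq:C}.
\end{proof}

\subsubsection{The force law}

The imaginary and real parts of \eqref{eq:w} are
\begin{equation}\label{eq:pq}
p_t=\sum_k\dot\xi_kZ_k+\mathcal Lq+(n\sigma+\dot\theta)q,\qquad-q_t=\mathcal R+\mathcal Lp+(n\sigma+\dot\theta)(U+p).
\end{equation}
Differentiating \eqref{eq:orth} gives a linear system for $(\dot\xi,\dot\theta)$. Its matrix is the Jacobian above and its right-hand side is $\Ot(\eps)$, so $\dot\xi$ and $\dot\theta$ are $\Ot(\eps)$. The $j$-th equation then reads $\frac43\dot\xi_j+\av{q\,\mathcal LZ_j}=\Ot(\eps^2)$. By Lemma~\ref{lem:static} and (L),
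\begin{equation}\label{eq:xidot}
\dot\xi_j=\tfrac32\int y^2q_j\,dy+\Ot(\eps^2).
\end{equation}

Next, note that $\sigma(U+p)=2U^2p+U(3p^2+q^2)+|z|^2p$. Using $\av{pZ_j}=0$, we obtain
\begin{align*}
2\dot v_j={}&-\av{\mathcal RZ_j}-\av{nU(3p^2+q^2)Z_j}+\av{q\,\partial_tZ_j}\\
&-\av{Z_j(\mathcal L+2nU^2)p}-\av{n|z|^2pZ_j}-\dot\theta\av{UZ_j}.
\end{align*}
The three terms on the second line are $\Ot(\eps^3)$. For the first, integrate by parts and use Lemma~\ref{lem:static}. The second is cubic in $z$. For the third, $\av{UZ_j}=\Ot(\eps^2)$ by \eqref{eq:overlap} and parity.

Since $\partial_tZ_j=2\dot\xi_jT_jZ_j+\Ot(\eps^3)$, Lemma~\ref{lem:static}, (L) and \eqref{eq:xidot} give
\[
2\dot v_j=2F_j(\xi)-3\int yp_j^2\,dy+\Big[3\int y^2q_j\,dy\int yq_j\,dy-\int yq_j^2\,dy\Big]+\Ot(\eps^3).
\]
Each term in the bracket can be as large as the force, but the large parts cancel. Indeed, write $q_j=\alpha+\beta y+r$ with $(\alpha,\beta,r)=\im(\alpha_j,\beta_j,r_j)$. The bracket equals
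\[
2\beta\Big(\tfrac23\alpha+\int y^2r\,dy\Big)-\Big(\tfrac43\alpha\beta+2\beta\int y^2r\,dy+\int yr^2\,dy\Big)=-\int yr^2\,dy .
\]
By \eqref{eq:leg} and Lemma~\ref{lem:energy}, this proves \eqref{eq:B}.

\subsubsection{The corrected positions}

Equation \eqref{eq:xidot} only gives $\dot\xi_j-v_j=O(D)+\Ot(\eps^2)$, which is too weak for Lemma~\ref{lem:gron}. We therefore define
\[
\mathcal M_j=\int\chi(\eps x)\,T_j\,n\sigma\,dx,\qquad\tilde Q_j=\xi_j-\tfrac14\mathcal M_j .
\]
By \eqref{eq:D}, $\|n\sigma\|_{L^2(\R)}=O(D+\eps^8)$. The Cauchy--Schwarz inequality then gives the first part of \eqref{eq:A}.

Let $J=n\im(\bar ww_x)$. The continuity equation $(n|w|^2)_t=-J_x$ yields
\[
\dot{\mathcal M}_j=\int\chi(\eps x)S_jJ+\eps\int\chi'(\eps x)T_jJ+2\sum_k\dot\xi_k\int\chi(\eps x)T_jnUZ_k-\dot\xi_j\int\chi(\eps x)S_jn\sigma .
\]
Since $\Omega\le\eps$, we have $n\ge\frac13$ on $L\le|x|\le1/\eps$. On this set $\|w_x\|_{L^2}=O(D)$ and $\|w\|_{L^2}=O(\eps^{-1/2})$, by \eqref{eq:D}. The second term is therefore $O(\eps^{1/2}D)$. In the other three terms, the region $|x|>L$ is negligible because of the factors $S_k$.

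The fourth term is $\Ot(\eps^2)$. By \eqref{eq:overlap} and parity, the third is $\frac43\dot\xi_j+\Ot(\eps^2)$. The part of $J$ that is linear in $z$ is $n(Uq_x-U_xq)$. By (L), an integration by parts and \eqref{eq:xidot}, the first term is
\[
\int S_j\big(T_j\partial_xq_j-S_jq_j\big)dx+\Ot(\eps^2)=\int(4y^2-2)q_j\,dy+\Ot(\eps^2)=\tfrac83\dot\xi_j-4v_j+\Ot(\eps^2).
\]
Altogether $\dot{\mathcal M}_j=4(\dot\xi_j-v_j)+O(\eps^{1/2}D)+\Ot(\eps^2)$, which is the second part of \eqref{eq:A}.

\begin{proof}[Proof of Theorem~\ref{thm:dyn} for $g=1$]
Lemma~\ref{lem:gron} applies on $[0,t_1]$. Choose $c$ so small that $e^{C\eps T}\le\eps^{-1/4}$. For small $\eps$, Lemmas~\ref{lem:gron} and~\ref{lem:energy} then strictly improve \eqref{eq:boot} and the bound $\|z\|\le\eps\ell$. Hence $t_1=T$.

It remains to compare $\hat\xi_j$ with $\xi_j$. We have $|u(\hat\xi_j,t)|\le|u(\xi_j,t)|\le\eps\ell$, so $U(\hat\xi_j)=O(\eps\ell)$. In the window, $|U|$ is bounded below by a constant times $|x-\xi_j|$. Thus $\hat\xi_j-\xi_j=O(\eps\ell)$, and \eqref{eq:main} follows.
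\end{proof}

\subsection{Interaction of bright solitons}\label{sec:brightproof}

Here the standard symplectic decomposition \cite{Wei,HZ,HL} is available, and we can take $\tilde Q=Q$. Let $(f,h)=\re\int f\bar h\,dx$. The equation for $\psi$ is $i\psi_t=\mathcal E'(\psi)$, with the conserved functional
\[
\mathcal E(\psi)=\int\Big[\tfrac14|\psi_x|^2+\tfrac12\big(\tfrac12+V\big)|\psi|^2-\tfrac14|\psi|^4\Big]dx .
\]
Let $\mathcal E_0$ be the same functional with $V=0$. Let $\rho$ range over the $4N$ parameters, and put $f_{\xi_j}=v_j$, $f_{\phi_j}=\frac12(a_j^2+v_j^2-1)$ and $f_{a_j}=f_{v_j}=0$. The exact one-soliton solution gives
\begin{equation}\label{eq:free}
\mathcal E_0'(R_j)=i\sum_\rho f_\rho\,\partial_\rho R_j,\qquad\mathcal E_0(R_j)=\tfrac12a_j-\tfrac16a_j^3+\tfrac12a_jv_j^2 .
\end{equation}

\subsubsection{Decomposition and force law}

Write $\psi=R+z$, where $R=\sum R_j$ and $(z,i\partial_\rho R)=0$ for every $\rho$. Set $P=(v,a-1)$ and $D=\|z\|_{H^1}$. Initially $z=0$, $Q=Q^*$ and $P=\dot Q^*$. We again work on the maximal interval on which \eqref{eq:boot} holds.

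On this interval, the product of $R_j$ and $R_k$, or of their parameter derivatives, is $\Ot(\eps^{2|j-k|})$ in $L^1\cap L^\infty$. Up to $O(\eps)$, the antisymmetric matrix $(i\partial_{\rho'}R,\partial_\rho R)$ has only the entries
\begin{equation}\label{eq:symp}
(i\partial_{v_j}R,\partial_{\xi_j}R)=-1,\qquad(i\partial_{a_j}R,\partial_{\phi_j}R)=1
\end{equation}
and their transposed counterparts. It is thus uniformly invertible, and the decomposition persists with $C^1$ parameters.

Define the residual
\[
\mathcal R=\mathcal E'(R)-\sum_j\mathcal E_0'(R_j)=VR-|R|^2R+\sum_j|R_j|^2R_j .
\]
It is $\Ot(\eps^2)$ in $L^2$. We claim that
\begin{equation}\label{eq:bforce}
(\mathcal R,\partial_\rho R)=\partial_\rho W+\Ot(\eps^3)\qquad\text{for }\rho=\xi_j,\phi_j .
\end{equation}
By the overlap bounds, the only cubic terms that contribute more than $\Ot(\eps^4)$ are $-2|R_j|^2R_k-R_j^2\bar R_k$ with $k=j\pm1$. Setting $a=1$ and $v=0$ changes the pairing by $\Ot(\eps^3)$.

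Center the coordinate at $\xi_j$, and let $d=\xi_{j+1}-\xi_j$ and $\varphi=\phi_{j+1}-\phi_j$. Since $|\sech s-2e^s|\le e^{2s}$, we may replace $\sech(x-d)$ by $2e^{x-d}$ at a cost $O(\eps^4)$. After removal of the factor $e^{i\phi_j}$, the term $k=j+1$ becomes
\[
-2e^{x-d}\sech^2x\,(3\cos\varphi+i\sin\varphi).
\]
Because $\int e^x\sech^3x\,dx=2$, its pairings with $-(\sech x)'$ and $i\sech x$ are $-4e^{-d}\cos\varphi$ and $-4e^{-d}\sin\varphi$. These are the derivatives of $-4e^{-d}\cos\varphi$ with respect to $\xi_j$ and $\phi_j$. The term $k=j-1$ is symmetric, and $VR$ contributes $\Omega^2\xi_j$ and $0$, respectively. This proves \eqref{eq:bforce}.

Now let $Z=\partial_\rho R$ for a parameter $\rho$ of soliton $j$. Pair the PDE with $Z$, and use $(iz_t,Z)=(z,iZ_t)$, which follows from the orthogonality conditions. This gives
\[
\sum_{\rho'}(\dot\rho'-f_{\rho'})(i\partial_{\rho'}R,Z)=(\mathcal R,Z)+\big(z,\mathcal E''(R)Z-iZ_t\big)+O(D^2).
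\]
Differentiating \eqref{eq:free} in $\rho$ shows that $\mathcal E_0''(R_j)Z-i\sum f_{\rho'}\partial_{\rho'}Z$ is a real combination of the $i\partial_{\rho'}R$. It is therefore orthogonal to $z$. Also $(\mathcal E''(R)-\mathcal E_0''(R_j))Z=\Ot(\eps^2)$ in $L^2$. The middle term on the right is thus $\Ot(\eps^2)D+O(D\max|\dot\rho'-f_{\rho'}|)$.

Inverting the matrix, we find $\dot\rho-f_\rho=\Ot(\eps^2)$ for all $\rho$, which gives \eqref{eq:A}. Inserting this bound in the equations for $\rho=\xi_j,\phi_j$, and using \eqref{eq:symp} and \eqref{eq:bforce}, gives
\[
\dot v_j=-\partial_{\xi_j}W+O(D^2)+\Ot(\eps^3),\qquad\dot a_j=\partial_{\phi_j}W+O(D^2)+\Ot(\eps^3).
\]
This is \eqref{eq:B}.

\subsubsection{Energy and diagnostics}

Let $G=\mathcal E(R)-\sum\mathcal E_0(R_j)$. Since $f_\rho=O(\eps)$, the overlap bounds and \eqref{eq:free} give $\partial_\rho G=(\mathcal R,\partial_\rho R)+\Ot(\eps^3)$. So $G-W$ has derivatives $\Ot(\eps^3)$ in $(\xi,\phi)$, which vary by $O(\ell)$. It has derivatives $\Ot(\eps^2)$ in $(a,v)$, which vary by $O(\eps)$. With \eqref{eq:free}, we conclude that $\mathcal E(R)=\text{const}+H(Q,P)+\Ot(\eps^3)$. Moreover $(\mathcal E'(R),z)=(\mathcal R,z)=\Ot(\eps^3)$. Hence
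\begin{equation}\label{eq:benergy}
\mathcal E(\psi)=\text{const}+H(Q,P)+\tfrac12(\mathcal E''(R)z,z)+\Ot(\eps^3).
\end{equation}

Weinstein's coercivity theorem \cite{Wei} states that $(\mathcal E_0''(\sech)h,h)\ge c_1\|h\|_{H^1}^2$, for some $c_1>0$, whenever $h$ is orthogonal to $\sech x$, $x\sech x$, $i(\sech x)'$ and $i(x\sech x)'$. We localize it as in \cite{MMT}. Choose cutoffs with $\sum\chi_j^2=1$, $\chi_j=1$ on $|x-\xi_j|\le\ell/2$, and $\chi_j'=O(1/\ell)$. On the support of $\chi_j$ we have $R=e^{i\phi_j}\sech(x-\xi_j)+o(1)$ uniformly. After translation and rotation, $\chi_jz$ satisfies the four orthogonality conditions up to $o(1)D$. Summing over $j$ and using $V\ge0$ gives $(\mathcal E''(R)z,z)\ge(c_1-o(1))D^2$. Together with \eqref{eq:benergy}, this proves \eqref{eq:C}.

\begin{proof}[Proof of Theorem~\ref{thm:dyn} for $g=-1$]
As before, Lemma~\ref{lem:gron} strictly improves \eqref{eq:boot}, so its conclusion holds on $[0,T]$. In the $j$-th window $|R_j|$ is bounded below. Therefore $\psi-R_j$ and $h=|\psi|-|R_j|$ have $H^1$ norms at most $\delta=\Ot(\eps^{3/2})e^{C\eps t}$ there. Since $\hat\xi_j$ is a maximizer,
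\[
C^{-1}|\hat\xi_j-\xi_j|^2\le|R_j(\xi_j)|-|R_j(\hat\xi_j)|\le h(\hat\xi_j)-h(\xi_j)\le\delta\,|\hat\xi_j-\xi_j|^{1/2}.
\]
Thus $\hat\xi_j-\xi_j=O(\delta^{2/3})=\Ot(\eps)e^{C\eps t}$. Furthermore, $\hat a_j-a_j=O(\delta)$ and $\hat\phi_j-\phi_j=O(\delta+\eps)$. Combining these bounds with Lemma~\ref{lem:gron} proves the theorem.
\end{proof}

\subsection{Identification from a single trajectory}\label{sec:idproof}

By Theorem~\ref{thm:dyn}, the error in the data is a power of $\eps$. We now show that the conditioning of \eqref{eq:ls} is at worst a power of $\ell$. Constants in this subsection may depend on everything fixed in Theorem~\ref{thm:id}.

Adjoin to \eqref{eq:slow} the equation $b_j'=2(\xi_j'-\xi_{j+1}')b_j$ in the dark case, or $b_j'=(\zeta_j'-\zeta_{j+1}')b_j$ in the bright case. The result is a polynomial system in $(\xi,Q',b)$, where in the bright case $b$ stands for the pair $(b,\bar b)$. Along its solutions, the Wronskian of $\Theta_1,\dots,\Theta_m$ is a fixed polynomial $\mathcal P(\xi,Q',b,\mu)$.

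\begin{lemma}\label{lem:wr}
The polynomial $\mathcal P(\cdot,\cdot,\cdot,0)$ is not identically zero.
\end{lemma}

\begin{proof}
Linearly independent analytic functions have a Wronskian that is not identically zero. It therefore suffices to find one complex solution of the polynomial system, at $\mu=0$, along which the components of $\xi$ and $b$ are algebraically independent.

Choose real numbers $\lambda_1>\dots>\lambda_N$ and $\tilde\lambda_1>\dots>\tilde\lambda_N$ that are, all together, linearly independent over $\mathbb Q$. Set $\Delta_0=1$ and
\[
\Delta_k=\sum_{\substack{A\subset\{1,\dots,N\}\\|A|=k}}\ \prod_{\substack{i<l\\ i,l\in A}}(\lambda_i-\lambda_l)^2\prod_{i\in A}e^{\lambda_i\tau},\qquad X_k=\log\frac{\Delta_{k-1}}{\Delta_k},\qquad\Gamma_k=e^{X_k-X_{k+1}}=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2}.
\]
This is the classical solution of the open Toda chain $X_k''=\Gamma_{k-1}-\Gamma_k$, with $\Gamma_0=\Gamma_N=0$ \cite{Mos}. Put $\omega_k=\lambda_{k+1}-\lambda_k$, and define $\tilde X,\tilde\Gamma,\tilde\omega$ from $\tilde\lambda$ in the same way.

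As $\tau\to\infty$, $\Gamma_k$ is asymptotic to a positive multiple of $e^{\omega_k\tau}$. Distinct monomials in the $2N-2$ functions $\Gamma_k,\tilde\Gamma_k$ thus have distinct exponential rates, so these functions are algebraically independent. They are rational functions of the $2N-2$ exponentials $e^{\omega_k\tau},e^{\tilde\omega_k\tau}$. Comparing transcendence degrees, we see that these exponentials are algebraic over $\mathbb C(\Gamma,\tilde\Gamma)$.

Next, the $4N-4$ functions $\log\Gamma_k$, $\log\tilde\Gamma_k$, $\omega_k\tau$, $\tilde\omega_k\tau$ are linearly independent over $\mathbb Q$ modulo constants. To see this, differentiate a relation twice and use $(\log\Gamma_k)''=\Gamma_{k-1}-2\Gamma_k+\Gamma_{k+1}$. The second-difference matrix is invertible, so the logarithms have zero coefficients. The remaining coefficients vanish by the choice of $\lambda,\tilde\lambda$.

Ax's theorem \cite{Ax} states that if $h_1,\dots,h_r\in\tau\,\mathbb C[[\tau]]$ are linearly independent over $\mathbb Q$, then the $h_i$ and $e^{h_i}$ generate a field of transcendence degree at least $r$ over $\mathbb C(\tau)$. Apply it to our $4N-4$ functions, with their values at $0$ subtracted. The field obtained is algebraic over $\mathbb C(\tau)(\log\Gamma,\log\tilde\Gamma,\Gamma,\tilde\Gamma)$, which has $4N-4$ generators. Hence
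\[
\tau,\quad\log\Gamma_k,\quad\log\tilde\Gamma_k,\quad\Gamma_k,\quad\tilde\Gamma_k\qquad(1\le k<N)
\]
are algebraically independent over $\mathbb C$.

In the dark case, take $\xi=X/2$ and $b=\Gamma/16$. In the bright case, treat barred variables as independent, and take
\[
\xi=\tfrac12(X+\tilde X),\qquad\zeta'=X',\qquad\bar\zeta'=\tilde X',\qquad b=-\Gamma/4,\qquad\bar b=-\tilde\Gamma/4 .
\]
These solve the polynomial system at $\mu=0$. In both cases $\sum\xi_j$ is a nonconstant affine function of $\tau$. The differences $\xi_k-\xi_{k+1}$ equal $\frac12\log\Gamma_k$ or $\frac12(\log\Gamma_k+\log\tilde\Gamma_k)$. The required independence follows.
\end{proof}

Let $G_k(\tau)=\int_0^\tau(\tau-s)\Theta_k(Q^*(s/\eps))\,ds$, and define the exact design operator $\mathcal Ac=c_{-1}+c_0\tau+\sum c_kG_k$.

\begin{lemma}\label{lem:cond}
For almost every $(Y_0,Y_1)$ and every $\tau_0\in(0,\tau_{\max})$, there is $C$ such that $\|\mathcal Ac\|_{L^2(0,\tau_0)}\ge\ell^{-C}|c|$ for all $c$ and all small $\eps$.
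\end{lemma}

\begin{proof}
For the data \eqref{eq:family}, the Wronskian at $\tau=0$ is $\mathcal P(\xi^*(0),Y_1,b(0),\gamma/\ell)$, where $b(0)$ depends only on $Y_0$. This is a Laurent polynomial in $\ell$ with coefficients analytic in $(Y_0,Y_1)$.

Suppose that all these coefficients vanished identically. Distinct exponentials are linearly independent over the polynomials. So for each $\ell$, the components of $\xi^*(0)$, $Y_1$ and $b(0)$ are algebraically independent functions of $(Y_0,Y_1)$. We would get $\mathcal P(\cdot,\cdot,\cdot,\gamma/\ell)\equiv0$ for all $\ell$, which contradicts Lemma~\ref{lem:wr} as $\ell\to\infty$. Hence some coefficient is nonzero outside a null set. For such data, the Wronskian has modulus at least $\ell^{-C}$ for large $\ell$.

Let $|c|=1$ and $h=\mathcal Ac$. The matrix that maps $c$ to $(h(0),\dots,h^{(m+1)}(0))$ has this Wronskian as its determinant, and its entries are $\Ot(1)$. By Cramer's rule and admissibility, there is $C_1$ such that
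\[
\max_{k\le m+1}|h^{(k)}(0)|\ge\ell^{-C_1},\qquad\sup_{[0,\tau_0]}|h^{(m+2)}|\le\ell^{C_1}.
\]
Taylor's formula and the equivalence of norms on polynomials of degree $m+1$ give, for $0<s\le\min(1,\tau_0)$,
\[
\|h\|_{L^2(0,s)}\ge s^{m+3/2}\big(C^{-1}\ell^{-C_1}-s\,\ell^{C_1}\big).
\]
Taking $s=\ell^{-2C_1-1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
By Theorem~\ref{thm:dyn}, $Q^{\rm d}(\tau)-Q^*(\tau/\eps)=\Ot(\eps^\nu)$ on $[0,\tau_0]$. The gradients of the $\Theta_k$ are $\Ot(1)$ near $Q^*$. So the design operator $\mathcal A^{\rm d}$ of \eqref{eq:ls} differs from $\mathcal A$ by $\Ot(\eps^\nu)$ in norm. By Lemma~\ref{lem:cond}, its smallest singular value is at least $\frac12\ell^{-C}$.

Let $c^*$ consist of the initial value, the initial slope and the coefficients in \eqref{eq:slow} of component $i$. Then $\mathcal Ac^*=Q_i^*$ and $c^*=O(\ell)$, so $Q_i^{\rm d}-\mathcal A^{\rm d}c^*=\Ot(\eps^\nu)$. The least-squares solution therefore satisfies $c-c^*=\Ot(\eps^\nu)$.

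The nonzero coefficients of \eqref{eq:slow} have modulus at least a constant times $1/\ell$. For small $\eps$, the threshold $\eps^{\nu/2}$ thus removes exactly the spurious terms. Deleting columns does not decrease the smallest singular value, so the second fit obeys the same bound, and STLSQ stops.
\end{proof}

The proof uses only that $Q^{\rm d}-Q^*=\Ot(\eps^\nu)$. It thus also covers snapshots taken at unit intervals of $t$ and held constant in between, since this adds an error $O(\eps)$. Moreover, the learned force differs from $F$ by $\Ot(\eps^{2+\nu})$ near any admissible solution with the same $\eps$ and $\Omega$. By Gr\"onwall's inequality and Theorem~\ref{thm:dyn}, the learned model also predicts those PDE trajectories, on which it was not trained. Its error is $\Ot(\eps^\nu)e^{C\eps t}$ up to a small multiple of $\ell/\eps$.

\section{Conclusions and future directions}\label{sec:concl}

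We have shown that slow chains of any number of dark or bright solitons follow their Toda-type particle equations, with or without a trap. We have also shown that sparse regression recovers these equations from one generic PDE trajectory. In this regime, the difficulties reported in \cite{YCZK} can all be avoided: one run suffices, no trap term is lost, reciprocity emerges from the data, and the amplitude and phase dynamics of bright solitons are identified.

The results have limits. The constants are not explicit, so the theorems do not certify a particular simulation, such as those at $\Omega=0.025$. Theorem~\ref{thm:id} concerns the estimator of Section~\ref{sec:method}, which differs from the derivative-based and greedy variants used in \cite{YCZK}. It also does not resolve the $O(\eps^2)$ corrections to $\dot\xi_j$ and $\dot\phi_j$ in the full bright system.

Several directions remain open. One is to treat dark solitons whose excursions are comparable to the size of the condensate. Others are chains on a ring, and the close collisions of in-phase bright solitons, at which \eqref{eq:adm} fails. Since the proof of Theorem~\ref{thm:dyn} does not use the inverse scattering transform, it would also be natural to examine other nonlinearities.

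\end{document}
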